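\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,mathtools,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Hardy}{\mathcal{H}^2}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\db}{\bar\partial}
\newcommand{\xc}{\xi_{\mathrm{crit}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

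\begin{document}
\title{The focusing Ablowitz--Ladik soliton gas:\\ a variational proof of its asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large-time asymptotics of the focusing Ablowitz--Ladik soliton gas found by Chen, Fan, Wang, Yang and Zhang. The solution is read off from a coercive scalar problem in the Hardy space of the disc, where a trial function gives the answer with a quadratically small error. The proof needs no matrix Riemann--Hilbert problem and no Bessel, Laguerre or Painlev\'e XXXIV parametrix, and it covers the large-space asymptotics at the same time. The original bound in the first transition region is false as printed, and we replace it by the exact order of the solution there.
\\[6pt]
\noindent{\bf AMS Subject Classification 2020:} 37K60; 35Q51; 35B40; 47B35.
\end{abstract}

\tableofcontents

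\section{Introduction and main results}
The focusing Ablowitz--Ladik (AL) system
\begin{equation}\label{AL}
\ii\frac{\dd}{\dd t}q_n=q_{n+1}-2q_n+q_{n-1}+|q_n|^2(q_{n+1}+q_{n-1}),\qquad n\in\mathbb Z,
\end{equation}
is an integrable lattice version of the focusing nonlinear Schr\"odinger equation \cite{AL}. Its $N$-soliton solutions are given by determinants. When $N\to\infty$ and the eigenvalues fill an interval, one obtains a soliton gas.

Soliton gases go back to Zakharov \cite{Z}. For the Korteweg--de Vries (KdV) equation, limits of this kind were encoded in a Riemann--Hilbert (RH) problem in \cite{DZZ}, and their asymptotics were found by Girotti \textit{et al.} \cite{kdvgas}; see \cite{mkdvgas,YGW} for other equations. Chen, Fan, Wang, Yang and Zhang \cite{CFWYZ} carried out this programme for \eqref{AL}. Their main theorem describes the gas as $t\to+\infty$ in five regions. Its proof, the only one we know of, is a Deift--Zhou analysis \cite{DZ} of a $2\times2$ RH problem. It uses a theta-function parametrix, four local models (Bessel, Airy, Laguerre and Painlev\'e XXXIV) and small-norm theory. We show that the positivity of the spectral data can take the place of most of this machinery.

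\subsection{Main results}
Let $1<\eta_1<\eta_2$ and let $r$ be positive and continuous on $[\ii\eta_1,\ii\eta_2]$. On $I:=[\eta_2^{-1},\eta_1^{-1}]$ consider the weight $w_n$ and its Hankel matrix of moments,
\begin{equation}\label{defH}
w_n(x):=r(\ii/x)\,x^n\E^{-t(1/x-x)},\qquad
\HH_n:=\left(\frac1{2\pi}\int_I x^{j+l}w_n(x)\,\dd x\right)_{j,l\ge0}.
\end{equation}
This matrix is a positive trace class operator on $\ell^2$. The soliton gas is
\begin{equation}\label{defq}
q_n(t):=\ii^{n+1}\E^{2\ii t}Q_n(t),\qquad Q_n:=\frac{\dd}{\dd t}\Im\ln\tau_{n+1},\qquad \tau_n:=\det(1-\ii\HH_n).
\end{equation}
Here $\tau_n$ is the Fredholm determinant constructed in \cite[Section 3.2]{CFWYZ}, in its $\ell^2$ form. The three theorems below correspond to Theorems 1.1, 1.2 and 1.5 of that paper.

\begin{theorem}\label{thm1}
The function $q_n$ solves \eqref{AL} and is a limit of $N$-soliton solutions. Moreover, $\prod_{j\ge n}(1+|q_j|^2)=(\Re[\tau_{n+2}/\tau_n])^{-1}$.
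\end{theorem}

The asymptotics involve a family of elliptic waves indexed by $\alpha\in(\eta_1,\eta_2]$. Set
\begin{gather}
R(s)^2:=(s-\eta_1)(s-\alpha)(s-\eta_1^{-1})(s-\alpha^{-1}),\qquad
k:=\frac{\sqrt{(\eta_1^2-1)(\alpha^2-1)}}{\alpha\eta_1-1},\label{defk}\\
\Theta:=\frac{\int_{\eta_1}^{\alpha}\left(t(s-s^{-1})+(n+1)\ln s\right)\frac{\dd s}{|R(s)|}}{\int_1^{\eta_1}\frac{\dd s}{|R(s)|}},\qquad
\Delta:=-\frac{\int_{\eta_1}^{\alpha}\ln r(\ii s)\frac{\dd s}{|R(s)|}}{\int_1^{\eta_1}\frac{\dd s}{|R(s)|}},\label{defTheta}\\
\mathcal Q(n,t;\alpha):=\frac12\left(\sqrt{\frac{\alpha}{\eta_1}}-\sqrt{\frac{\eta_1}{\alpha}}\right)\nd\left(\frac{K(k)(\Theta+\Delta)}{\pi},k\right),\label{defQ}
\end{gather}
where $\nd=1/\mathrm{dn}$ is the Jacobi function and $K$ is the complete elliptic integral of the first kind.

\begin{theorem}\label{thm2}
Let $r$ be, in addition, analytic near $[\ii\eta_1,\ii\eta_2]$. Then $q_n(0)=\oo(\eta_1^{-n})$ as $n\to+\infty$, and
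\[
q_n(0)=\ii^{n+1}\mathcal Q(n,0;\eta_2)+\oo(|n|^{-1}),\qquad n\to-\infty.
\]
\end{theorem}

For large $t$, the parameter $\alpha$ depends on $\xi:=(n+1)/t$. Write $y=y(s):=s+s^{-1}$, $y_1:=y(\eta_1)$ and $A:=y(\alpha)$. Let $\langle\cdot\rangle$ be the average over $(1,\eta_1)$ with respect to $\dd s/|R(s)|$, and put
\begin{equation}\label{defX}
y_*:=\frac{\langle y(A-y)\rangle}{\langle A-y\rangle},\qquad X(\alpha):=\frac{y_1-A}{2}-y_*,\qquad
\xi_0:=-\frac{\eta_1-\eta_1^{-1}}{\ln\eta_1},\qquad \xc:=X(\eta_2).
\end{equation}
By Appendix \ref{appX}, $X$ decreases strictly from $\xi_0$ to $\xc$ on $(\eta_1,\eta_2]$. We denote its inverse by $\alpha(\xi)$.

\begin{defn}\label{regions}
With $Y:=\eta_1^{-t(\xi-\xi_0)}$, the five regions of \cite{CFWYZ} are
\begin{itemize}
\item the fast decaying region: $\xi>\xi_0$;
\item the transition region $T_I=\bigcup_{m\ge0}T_I^{(m)}$, where $T_I^{(m)}$ is given by $t^{2m-1}<Y<t^{2m+1}$;
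\item the modulated wave region $H_I$: $\xc<\xi<\xi_0$;
\item the transition region $T_{II}$: $|\xi-\xc|<Ct^{-2/3}$, for any fixed $C>0$;
\item the unmodulated wave region $H_{II}$: $\xi<\xc$.
\end{itemize}
\end{defn}

\begin{theorem}\label{thm3}
Let $r$ be as in Theorem \ref{thm2}. The following hold as $t\to+\infty$.
\begin{itemize}
\item[\rm(1)] In the fast decaying region, $q_n(t)=\oo(\E^{-ct})$ with $c=(\xi-\xi_0)\ln\eta_1$.
\item[\rm(2)] In $T_I^{(m)}$, with $m$ fixed,
\[
|q_n(t)|\asymp\begin{cases}Y/t,&m=0,\\ \max\left(t^{2m-1}/Y,\ Y/t^{2m+1}\right),&m\ge1.\end{cases}
\]
\item[\rm(3)] In $H_I$, uniformly for $\xi$ in compact subsets of $(\xc,\xi_0)$,
\[
q_n(t)=\ii^{n+1}\E^{2\ii t}\mathcal Q(n,t;\alpha(\xi))+\oo(t^{-1}).
\]
\item[\rm(4)] Uniformly in $T_{II}$,
\[
q_n(t)=\ii^{n+1}\E^{2\ii t}\mathcal Q(n,t;\eta_2)+\oo(t^{-1/3}).
\]
\item[\rm(5)] Uniformly in $H_{II}$,
\[
q_n(t)=\ii^{n+1}\E^{2\ii t}\mathcal Q(n,t;\eta_2)+\oo\left(\frac1{t^{1/3}+t(\xc-\xi)}\right).
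\]
In particular, the error is $\oo(t^{-1})$ when $\xi$ stays away from $\xc$.
\end{itemize}
\end{theorem}

\begin{remark}
Item (2) corrects \cite[Theorem 1.5(2)]{CFWYZ}, which in our notation reads $q_n=\oo(\min(t^{2m-1}/Y,\,Y/t^{2m+1}))$. That bound would force $q_n=\oo(t^{-1})$ in $T_I^{(m)}$. However, for each large $-n$ there is a large $t$ with $Y=t^{2m+1}/2$, and there (2) gives $|q_n|\asymp1$. With $\max$ in place of $\min$, the bound follows from (2).
\end{remark}

\begin{remark}
The remaining statements match those of \cite{CFWYZ} as follows. Since $X=\frac{y_1+A}2-\frac{A^2-\langle y^2\rangle}{A-\langle y\rangle}$, our $\alpha(\xi)$ and $\xc$ are the same as there. By Lemma \ref{lemg}, $\Theta$ is the period of the $g$-function, written there as $t\Omega$ or $(n+1)\Omega$. Three points need care.
\begin{itemize}
\item In \cite{CFWYZ}, $\nd$ is defined as a theta quotient and labelled by $k_0=\frac{(\eta_1-1)(\alpha+1)}{(\eta_1+1)(\alpha-1)}$. The Jacobi modulus of that quotient is $2\sqrt{k_0}/(1+k_0)$, which is our $k$.
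\item Our $\Delta$ is the quotient of integrals that defines it in \cite[Sections 4.1 and 5.1]{CFWYZ}. The closed forms containing $\Pi$ printed in that paper do not agree with this quotient.
\item The kernel displayed in \cite[Theorem 1.1]{CFWYZ} has the opposite sign to the one obtained in its proof. We follow the proof. The other sign replaces $q_n$ by $-q_n$.
\end{itemize}
\end{remark}

Items (1) and (2) come from a trace formula and the min--max principle. For the others we use the identity $Q_n=\tan\arg f_n$, where $f_n$ is the corner entry of $(1-\ii\HH_n)^{-1}$. Because $\HH_n\ge0$, this entry is the stationary value of a quadratic functional that is coercive with an absolute constant. An explicit function $u$ satisfies the stationarity equation exactly but is not analytic in the disc. The error it makes is at most a constant times the \emph{square} of its distance to the Hardy space. We can therefore afford to cut $u$ off near its singular points. This one estimate gives (4), (5) and the case $n\to-\infty$ of Theorem \ref{thm2}. It also gives (3) with error $\oo(t^{-1/3})$, and the Airy function enters only to improve that error to $\oo(t^{-1})$.

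Several ingredients are borrowed. Solving a boundary value problem and then approximating its solution by an admissible function is Widom's approach to extremal polynomials \cite{W}; see \cite{T} for varying weights, and \cite{BPS,Ya} for related approximation problems governed by Hankel operators. Proposition \ref{propvar} is a form of C\'ea's lemma \cite{Cea}. The $g$-function \cite{DVZ} and the function $\delta$ play the same roles as in \cite{CFWYZ}. Smooth lenses with a $\db$ correction are due to McLaughlin and Miller \cite{MM}, and Section \ref{secAiry} is a scalar form of the usual Airy construction \cite{DKMVZ}. Piorkowski \cite{P} showed that local parametrices can be avoided when an a priori estimate is available; coercivity has that role here. Hankel operators are used for KdV solutions and gases in \cite{GR,Ry}, and the rank-one identity in Section \ref{sec2} is familiar from the work of G\'erard and Grellier \cite{GG}. The solitons behind item (2) are analogues of those of Khruslov and Kotlyarov \cite{KK}; see also \cite{BM}.

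Section \ref{sec2} contains the exact formulas, the proof of Theorem \ref{thm1} and the variational principle. Section \ref{sec3} constructs the trial functions, and Section \ref{sec4} deduces Theorems \ref{thm2} and \ref{thm3}. The classical formulas we quote are stated in Appendix \ref{appS}. No result of \cite{CFWYZ} is used in the proofs.

\paragraph{Notations}
\begin{itemize}
\item $\D$ is the unit disc and $\T$ its boundary. Closed contours run counterclockwise. On the real axis, $f_+$ and $f_-$ are the boundary values from above and below.
\item $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. The constants $C,c>0$ may change from line to line and do not depend on $n$ or $t$.
\item $\mathcal Cf(z):=\frac1\pi\iint\frac{f(s)}{z-s}\,\dd^2s$. For bounded $f$ of compact support, $\mathcal Cf$ is continuous and $\db\,\mathcal Cf=f$ as distributions.
\end{itemize}

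\section{The soliton gas solution and its variational characterization}\label{sec2}
\subsection{Two formulas for $Q_n$ and the proof of Theorem \ref{thm1}}
Let $\ee=(1,0,0,\dots)^T$. Deleting the first row and column of $\HH_n$ leaves $\HH_{n+2}$, so Cramer's rule gives
\begin{equation}\label{deff}
f_n:=\ee^T(1-\ii\HH_n)^{-1}\ee=\tau_{n+2}/\tau_n.
\end{equation}

\begin{prop}\label{propQ}
We have $\Re f_n>0$ and
\begin{equation}\label{twoQ}
Q_n=\Tr\left[(1+\HH_{n+1}^2)^{-1}(\HH_n-\HH_{n+2})\right]=\frac{\Im f_n}{\Re f_n},\qquad \Re f_{n+1}=(1+Q_n^2)\Re f_n.
\end{equation}
\end{prop}
\begin{proof}
The trace formula follows from $\frac{\dd}{\dd t}\HH_{n+1}=\HH_{n+2}-\HH_n$. Write $\HH=\HH_n$, $\mathsf J=\HH_{n+1}$, $\hh=\HH\ee$, and let $S$ be the forward shift on $\ell^2$. The Hankel structure gives
\[
\HH=S\mathsf J+\ee\hh^T,\qquad \HH_{n+2}=\mathsf JS,\qquad \mathsf J^2=\HH SS^T\HH=\HH^2-\hh\hh^T.
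\]
The commutator $S\mathsf J-\mathsf JS$ contributes nothing to the trace, so $Q_n=\ee^T(1+\mathsf J^2)^{-1}\hh$. Also $\Re f_n=\ee^T(1+\HH^2)^{-1}\ee>0$ and $\Im f_n=\ee^T(1+\HH^2)^{-1}\hh$. Now
\[
(1+\mathsf J^2)(1+\HH^2)^{-1}\hh=\left(1-\hh^T(1+\HH^2)^{-1}\hh\right)\hh=(\Re f_n)\,\hh,
\]
whence $\Im f_n=Q_n\Re f_n$. By the resolvent identity,
\[
\Re f_{n+1}-\Re f_n=\ee^T(1+\mathsf J^2)^{-1}\hh\,\hh^T(1+\HH^2)^{-1}\ee=Q_n\Im f_n=Q_n^2\Re f_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
With $\theta_n=\Im\ln\tau_n$ we have $Q_n=\dot\theta_{n+1}=\tan(\theta_{n+2}-\theta_n)$. Hence $\dot Q_n=(1+Q_n^2)(Q_{n+1}-Q_{n-1})$, which is \eqref{AL}. The product formula follows from \eqref{twoQ}, because $f_n\to1$ as $n\to+\infty$. The same computations apply when $r(\ii/x)\,\dd x$ is replaced by $N$ positive point masses, and then \eqref{defq} is an $N$-soliton solution. The map $x\mapsto(x^{j+l})_{j,l}$ is continuous from $I$ to the trace class. So Riemann sums for $\HH_n$ converge in trace norm, and the corresponding solutions converge by \eqref{twoQ}.
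\end{proof}

\subsection{The variational principle}
Write $w=w_n$. For functions on $\T\cup I$, define a norm and a symmetric bilinear form by
\begin{align*}
\|u\|^2&:=\frac1{2\pi}\int_\T|u|^2\,|\dd z|+\frac1{2\pi}\int_I|u|^2w\,\dd x,\\
[u,v]&:=\frac1{2\pi}\int_\T u(\bar z)v(z)\,|\dd z|-\frac{\ii}{2\pi}\int_Iuvw\,\dd x.
\end{align*}
Put $u^*(z)=\overline{u(\bar z)}$. The real part of $[u,u^*]$ is the first term of $\|u\|^2$, and its imaginary part is minus the second. Therefore
\begin{equation}\label{coercive}
|[u,v]|\le\|u\|\,\|v\|,\qquad \|u\|^2\le\sqrt2\,|[u,u^*]|.
\end{equation}
The Hardy space $\Hardy$ of $\D$ is a closed subspace for this norm and is invariant under $*$. Identify it with $\ell^2$ through Taylor coefficients. Then $[u,v]=v^T(1-\ii\HH_n)u$ on $\Hardy$. So for $\lambda\in\mathbb C$, the function $F:=\lambda(1-\ii\HH_n)^{-1}\ee$ satisfies
\[
[F,v]=\lambda v(0)\quad(v\in\Hardy),\qquad [F,F]=\lambda^2f_n.
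\]

\begin{prop}\label{propvar}
Suppose that $\|u\|<\infty$ and $|[u,v]-\lambda v(0)|\le\epsilon\|v\|$ for all $v\in\Hardy$. Then $\|F\|\le\sqrt2(\|u\|+\epsilon)$ and
\begin{equation}\label{var}
\left|\lambda^2f_n-[u,u]\right|\le6\left(\dist(u,\Hardy)+\epsilon\right)^2+2\epsilon\|F\|.
\end{equation}
\end{prop}
\begin{proof}
The hypothesis says that $|[u-F,v]|\le\epsilon\|v\|$. For $G\in\Hardy$, take $v=(G-F)^*$. Then \eqref{coercive} gives $\|G-F\|\le\sqrt2(\|u-G\|+\epsilon)$. The choice $G=0$ bounds $\|F\|$. The choice of $G$ closest to $u$ gives $\|u-F\|\le(1+\sqrt2)(\dist(u,\Hardy)+\epsilon)$. Finally,
\[
[u,u]-[F,F]=[u-F,u-F]+2[u-F,F].\qedhere
\]
\end{proof}

\section{Large-$n$ and large-$t$ analysis of the variational problem}\label{sec3}
In this section $r$ is analytic, $t\ge0$, and $\alpha$ ranges over a compact subset of $(\eta_1,\eta_2]$. All estimates are uniform in $\alpha$. We assume that
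\begin{equation}\label{sigma}
\sigma:=tX(\alpha)-n-1\ge0,\qquad\text{with }\sigma=0\text{ if }\alpha<\eta_2.
\end{equation}
Our aim is the following estimate.

\begin{prop}\label{propmain}
\begin{itemize}
\item[\rm(a)] As $t^{1/3}+\sigma\to\infty$, we have $Q_n=\mathcal Q(n,t;\alpha)+\oo\left((t^{1/3}+\sigma)^{-1}\right)$.
\item[\rm(b)] If $\alpha$ stays in a compact subset of $(\eta_1,\eta_2)$, the error is $\oo(t^{-1})$.
\end{itemize}
\end{prop}

\subsection{The auxiliary functions}
Put $a=\alpha^{-1}$, $b=\eta_1^{-1}$, $E=[a,b]\subseteq I$ and $d=d(z)=\min(|z-a|,|z-b|)$. We write
\[
w=\E^{h-\phi},\qquad h(z):=\ln\frac{r(\ii/z)}{z},\qquad \phi(z):=t(z^{-1}-z)-(n+1)\ln z,
\]
and fix a small neighborhood $U$ of $I$ on whose closure $h$ is analytic. Take the branch of $R$ that is analytic off $E\cup[\eta_1,\alpha]$ and positive at $1$. With $y=y(z)$, we have $R^2=z^2(y-y_1)(y-A)$, $R(0)=-1$, and $R_\pm=\pm\ii|R|$ on $E$.

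By the Schwarz--Christoffel formula,
\[
\zeta(z):=\exp\left(c_R\int_1^z\frac{\dd s}{R(s)}\right),\qquad c_R:=\pi\Big/\int_E\frac{\dd x}{|R|},
\]
maps $\D\setminus E$ conformally onto the annulus $\rho<|\zeta|<1$, where $\rho=\E^{-L}$ and $L=c_R\int_b^1\dd x/R$. It commutes with complex conjugation, $\zeta_+\zeta_-=\rho^2$ on $E$, $\zeta_0:=\zeta(0)\in(-1,-\rho)$, and $\zeta'(0)>0$. The inverse map continues across $|\zeta|=\rho$ by $z(\rho^2/\zeta)=z(\zeta)$.

For $f$ defined on $E$, its mean over the circle $|\zeta|=\rho$ is $\mathcal M[f]:=\frac{c_R}\pi\int_Ef\,\dd x/|R|$. We have
\begin{equation}\label{means}
\Theta=\frac\pi L\mathcal M[\phi],\qquad \Delta=-\frac\pi L\mathcal M[\ln r(\ii/x)],\qquad \frac{\pi}{2L}=\frac{K'}{K},\qquad \mathcal M[\ln x]=\ln|\zeta_0|,
\end{equation}
where $K=K(k)$ and $K'=K(\sqrt{1-k^2})$. The first three identities follow from \eqref{defTheta} and \eqref{periods}, because $\dd x/|R|$ is invariant under $x\mapsto1/x$. The last is Jensen's formula for $z(\zeta)$, which vanishes only at $\zeta_0$ and has modulus and winding number $1$ on $|\zeta|=1$.

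The $g$-function is
\begin{equation}\label{defg}
g(z):=\frac12\int_1^z\frac{p(y(s))}{R(s)}\,\dd s,\qquad p(y):=t(y-A)(y-y_*)-\sigma(y-\langle y\rangle).
\end{equation}
By \eqref{defX}, $p$ is the polynomial determined by
\begin{equation}\label{p2}
p(y)=ty^2+\left(n+1-t\,\frac{y_1+A}2\right)y+p_0,\qquad \int_b^1\frac pR\,\dd x=0.
\end{equation}

\begin{lemma}\label{lemg}
Whatever the value of $\sigma$, we have $\Re g=0$ on $\T\cup E$, and $\phi-2g+\frac\Theta\pi\ln\zeta$ is analytic and single-valued in $\D\setminus E$. In particular, $\oint\dd g=\ii\Theta$ for a small loop around $E$.
\end{lemma}
\begin{proof}
The differential $\dd g$ is imaginary along $\T$ and $E$, and $g(b)=g(1)=0$. As $z\to0$, \eqref{p2} gives $p/R=-(ty+n+1)/z+\oo(1)=\phi'+\oo(1)$. Thus $\Re(\phi-2g)$ is harmonic in $\D\setminus E$, zero on $\T$ and equal to $\phi$ on $E$. After adding $\frac\Theta\pi\ln|\zeta|$, it has mean zero on both boundary circles of the annulus, by \eqref{means}. Its conjugate is then single-valued.
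\end{proof}

Near $|\zeta|=\rho$ we can expand $h=\mathcal M[h]+\sum_{j\ge1}h_j\left((\zeta/\rho)^j+(\rho/\zeta)^j\right)$, with real and exponentially decaying $h_j$. Let $\nu\in[0,1)$ be the fractional part of $\Theta/2\pi$, and define
\begin{equation}\label{defB}
\delta:=\exp\sum_{j\ge1}h_j\frac{\zeta^j-\zeta^{-j}}{\rho^{-j}-\rho^j},\qquad
B:=\E^{\phi/2-g}\zeta^\nu\delta,\qquad \kappa:=\rho^{2\nu}\E^{\mathcal M[h]}\asymp1.
\end{equation}
Then $|\delta|=1$ on $\T$ and $\delta_+\delta_-=\E^{\mathcal M[h]-h}$ on $E$. By Lemma \ref{lemg}, $B$ is analytic, single-valued and zero-free in $\overline\D\setminus E$, with $B(1)=1$ and $B^*=B$. Moreover,
\begin{equation}\label{Bbv}
|B|=1\ \text{ on }\T,\qquad wB_+B_-=w|B_\pm|^2=\kappa\ \text{ on }E.
\end{equation}
If $I\setminus E$ is not empty, then $\sigma=0$, and on that set $p\asymp t(a-x)$ and $R<0$. Hence
\begin{equation}\label{void}
w|B|^2\asymp\E^{-2\Re g}\le\E^{-ct(a-x)^{3/2}},\qquad x\in I\setminus E.
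\end{equation}
Finally, put $\beta:=\kappa/(wB^2)$ in $U\setminus E$. From \eqref{defB}, \eqref{Bbv} and the fact that $B(a)$ and $B(b)$ are real,
\begin{equation}\label{beta}
|\beta_\pm|=1\ \text{ on }E,\qquad \beta(a)=\beta(b)=1,\qquad \frac{\beta'}\beta=\frac{p+\oo(1)}R.
\end{equation}

\subsection{The global trial function}
Consider the series
\[
\mathcal F(x):=\sum_{j\in\mathbb Z}\frac{x^j}{1-\ii\kappa\rho^{2j+1}},\qquad\rho^2<|x|<1.
\]
Subtracting $\sum_{j\ge0}x^j$ shows that $\mathcal F(x)-(1-x)^{-1}$ is analytic for $\rho^2<|x|<\rho^{-2}$. For $|x|>1$ we add back $(1-x)^{-1}=-\sum_{j<0}x^j$ and obtain
\begin{equation}\label{funceq}
\mathcal F(x)=\ii\kappa\rho\,\mathcal F(\rho^2x),\qquad1<|x|<\rho^{-2}.
\end{equation}
Since $z\zeta'/\zeta>0$ on $\T$, the function $\zeta'$ has a single-valued square root in $\overline\D\setminus E$. Define
\[
\Phi:=B\sqrt{\zeta'}\,\mathcal F(\zeta_0\zeta),\qquad \Psi:=\frac{\sqrt{\zeta'}}{B\zeta}\,\mathcal F(\zeta_0/\zeta),\qquad \Xi:=\mathcal F(\zeta_0^2).
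\]
The functions $\Phi$ and $\Psi$ are analytic in $\overline\D\setminus E$, except that $\Psi$ has a simple pole at $0$. From now on $\lambda$ denotes its residue. Then
\begin{equation}\label{lambda}
\lambda^2=\frac1{\zeta'(0)B(0)^2}>0,\qquad\lambda\Phi(0)=\Xi,
\end{equation}
and, because $\zeta'=c_R\zeta/R$,
\begin{equation}\label{sizes}
|\Phi|\lesssim|B|\,d^{-1/4}\ \text{ in }\overline\D\setminus E,\qquad|\Psi|\lesssim|B|^{-1}d^{-1/4}\ \text{ in }U\setminus E.
\end{equation}
On $\T$ we have $\sqrt{\zeta'}(1/z)=z\sqrt{\zeta'}(z)/\zeta(z)$. On $E$ we have $(\sqrt{\zeta'}/\zeta)_\pm=\mp\ii\rho^{-1}(\sqrt{\zeta'})_\mp$. In both cases the squares agree, and the sign is read off at $z=1$ and from $\sqrt{\zeta'}\sim\text{const}\cdot(z-b)^{-1/4}$, respectively. With \eqref{Bbv} and \eqref{funceq}, this gives
\begin{equation}\label{jumps}
\Psi(z)=z^{-1}\Phi(1/z)\ \text{ on }\T,\qquad\Psi_\pm=\pm w\Phi_\mp\ \text{ on }E.
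\end{equation}

The trial function is
\[
u:=\Phi\ \text{ on }\T,\qquad u:=\Phi_++\Phi_-\ \text{ on }E,\qquad u:=0\ \text{ on }I\setminus E.
\]

\begin{lemma}\label{lemu}
We have $\|u\|\lesssim1$, $[u,v]=\lambda v(0)$ for all $v\in\Hardy$, and
\begin{equation}\label{uu}
[u,u]=\Xi-\frac\ii{2\pi}\int_E\frac{\Psi_+^2+\Psi_-^2}w\,\dd x.
\end{equation}
\end{lemma}
\begin{proof}
The norm bound follows from \eqref{Bbv} and \eqref{sizes}. By \eqref{jumps}, $\Psi_+-\Psi_-=wu$ on $I$. The residue theorem gives
\[
\frac1{2\pi}\int_\T\Phi(\bar z)v(z)\,|\dd z|=\frac1{2\pi\ii}\oint_\T\Psi v\,\dd z=\lambda v(0)+\frac\ii{2\pi}\int_Iuvw\,\dd x,
\]
which is the second claim. With $\Phi$ in place of $v$, the same computation gives $\Xi+\frac\ii{2\pi}\int_E2w\Phi_+\Phi_-\,\dd x$. Subtracting $\frac\ii{2\pi}\int_Eu^2w\,\dd x$ yields \eqref{uu}.
\end{proof}

\begin{lemma}\label{lemXi}
We have $|\Xi|\asymp\Re\Xi\asymp1$ and $\Im\Xi/\Re\Xi=\mathcal Q(n,t;\alpha)$.
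\end{lemma}
\begin{proof}
The bounds are clear from
\[
\Re\Xi=\sum_j\frac{\zeta_0^{2j}}{1+\kappa^2\rho^{4j+2}},\qquad\Im\Xi=\kappa\rho\sum_j\frac{(\rho\zeta_0)^{2j}}{1+\kappa^2\rho^{4j+2}}.
\]
Put $V=\ln(\kappa|\zeta_0|)$. By \eqref{means} and \eqref{defB}, $V\equiv-\frac L\pi(\Theta+\Delta)$ modulo $2L$. Summing both series by \eqref{kronecker} with $\mathsf q=\rho^4$, we get
\[
\frac{\Im\Xi}{\Re\Xi}=C_1\,\E^V\frac{\vartheta(-\rho^4\E^{2V})}{\vartheta(-\rho^2\E^{2V})},
\]
where $C_1$ depends only on $E$. As a function of $V$, this has periods $2L$ and $2\pi\ii$, simple zeros at $\pm\pi\ii/2$ and simple poles at $L\pm\pi\ii/2$. So does $\nd(KV/L,k)$, since $K'/K=\pi/2L$. Hence $\Im\Xi/\Re\Xi=C_2\nd(K(\Theta+\Delta)/\pi,k)$, where $C_2$ depends only on $E$.

To find $C_2$, take $r\equiv1$, $t=0$ and $n=-1$, so that $w=1/x$ and $\Theta=\Delta=0$. Let
\[
\gamma:=\left(\frac{z-a}{z-b}\right)^{1/4}\left(\frac{1-bz}{1-az}\right)^{1/4},\qquad\Phi^\circ:=\gamma+\frac\ii\gamma,\qquad\Psi^\circ:=\frac1z\left(\frac1\gamma+\ii\gamma\right).
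\]
Since $\gamma(1/z)=1/\gamma(z)$ and $\gamma_+=-\ii\gamma_-$ on $E$, this pair also satisfies \eqref{jumps}. So $W=\Phi\Psi^\circ-\Psi\Phi^\circ$ has no jump on $E$, and its $\oo(d^{-1/2})$ singularities are removable. On $\T$ the function $zW$ is odd under $z\mapsto1/z$, so the residue of $W$ at $0$ vanishes. By \eqref{lambda}, this says
\[
\Xi=\lambda^2\,\frac{\gamma(0)+\ii/\gamma(0)}{1/\gamma(0)+\ii\gamma(0)}.
\]
Thus $C_2=\frac12(\gamma(0)^{-2}-\gamma(0)^2)$, and $\gamma(0)^4=\eta_1/\alpha$.
\end{proof}

\subsection{Lenses and the distance to the Hardy space}\label{seclens}
The letter $\ell$ will denote one of the endpoints $a,b$. For a small constant $c_0>0$, put
\[
N_a:=t^{1/3}+\sigma,\qquad N_b:=t+\sigma,\qquad\varepsilon_\ell:=(c_0/N_\ell)^2,\qquad\Lambda_\ell(z):=1+|z-\ell|/\varepsilon_\ell.
\]
Note that $N_b\ge N_a-1$. We use the discs $U_\ell:=\{|z-\ell|\le2\varepsilon_\ell\}$ and the lens
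\[
\mathcal L:=\{z:\ |\Im z|\le2c_0(\Re z-a)(b-\Re z)\}\subset U.
\]
Fix a smooth $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Define
\[
\chi(z):=\psi\left(\frac{|\Im z|}{c_0(\Re z-a)(b-\Re z)}\right),\qquad\chi_0(z):=\sum_\ell\psi\left(\frac{|z-\ell|}{\varepsilon_\ell}\right),
\]
with $\chi:=0$ outside $\mathcal L$. Then $|\nabla\chi|\lesssim1/d$.

\begin{lemma}\label{lembeta}
If $c_0$ is small enough and then $N_a$ is large enough, we have $|\beta-1|\le\frac12$ in $U_a\cup U_b$. In the rest of $\mathcal L$, with $\ell$ the nearer endpoint,
\begin{gather}
\ln|\beta(z)|\le-c\,(t|z-a|+\sigma)\,|\Im z|\,d^{-1/2},\label{decay1}\\
\ln|\beta(z)|\le-c\,\Lambda_\ell(z)^{1/2}\qquad\text{if }\chi(z)<1.\label{decay2}
\end{gather}
\end{lemma}
\begin{proof}
We have $A-y=(z-a)\left(\frac1{az}-1\right)$, and $y\ge y_1>\max(y_*,\langle y\rangle)$ on $E$. So \eqref{defg} and \eqref{beta} give, near $E$ and for $\Im z>0$,
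\begin{equation}\label{logder}
\frac{\beta'}\beta=\ii\,\frac{t(z-a)m_1(z)+\sigma m_2(z)+\oo(1)}{\sqrt{(z-a)(b-z)}},
\end{equation}
where $m_1,m_2$ depend only on $E$ and are analytic and positive on $E$. Integrating from an endpoint, we find $|\ln\beta|\lesssim t\varepsilon_a^{3/2}+(\sigma+1)\varepsilon_a^{1/2}$ in $U_a$ and $|\ln\beta|\lesssim(t+\sigma+1)\varepsilon_b^{1/2}$ in $U_b$. Both bounds are at most $Cc_0$ with $C$ independent of $c_0$, which proves the first claim.

Now let $z\in\mathcal L\setminus(U_a\cup U_b)$; by symmetry assume $\Im z>0$. Along the vertical segment from $\Re z$ to $z$, the distance to each endpoint changes by at most a factor of $2$. Its points $s$ satisfy
\begin{equation}\label{large}
t|s-a|+\sigma\gtrsim N_\ell.
\end{equation}
For $\ell=b$, or for $\sigma\ge t^{1/3}$, this is obvious. Otherwise $t|s-a|\ge t\varepsilon_a\ge c_0^2N_a/8$. In $\mathcal L$, the arguments of $s-a$, $b-s$, $m_1$ and $m_2$ are $\oo(c_0)$, and by \eqref{large} the term $\oo(1)$ in \eqref{logder} is negligible. Hence $\Im(\beta'/\beta)\gtrsim(t|z-a|+\sigma)d(z)^{-1/2}$ on the segment. Integration gives \eqref{decay1}. If $\chi(z)<1$, then $|\Im z|\asymp d$, and \eqref{decay2} follows from \eqref{decay1} and \eqref{large}.
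\end{proof}

Let $\Gamma:=U_a\cup U_b\cup\{z\in\mathcal L:\chi(z)<1\}$. The gradients of $\chi$ and $\chi_0$ vanish outside $\Gamma$. By Lemma \ref{lembeta},
\begin{equation}\label{onGamma}
|\beta|\lesssim\Lambda_\ell^{-3}\quad\text{and}\quad|1+s\beta|\asymp1\ \ (0\le s\le1)\qquad\text{on }\Gamma.
\end{equation}
We also need the elementary bound $\iint(1+|s|)^{-3}|s-z|^{-1}\dd^2s\lesssim(1+|z|)^{-1}$. After scaling, it says that
\begin{equation}\label{cauchy}
|f|\le\Lambda_\ell^{-3}\quad\Longrightarrow\quad|\mathcal Cf|\lesssim\varepsilon_\ell\Lambda_\ell^{-1}.
\end{equation}

The next lemma provides an analytic function of the same size as $B$. It will let us solve $\db$ equations without losing the exponential weight.

\begin{lemma}\label{lemP}
Let $\chi_1:=\chi_0+(1-\chi_0)\chi$. There is an analytic function $P$ on $\overline\D$ with $|P|\asymp|B|\,|1+\chi_1\beta|$. In particular, $|P|\lesssim|B|$ everywhere and $|P|\asymp|B|$ on $\Gamma$.
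\end{lemma}
\begin{proof}
Put $P_0=B(1+\chi_1\beta)$. Near $E$ we have $\chi_1=1$ and $P_0=B+\kappa/(wB)$. This is bounded and has no jump by \eqref{Bbv}, so it is analytic there. Thus $\db P_0=\omega P_0$ with $\omega:=\beta\,\db\chi_1/(1+\chi_1\beta)$. By \eqref{onGamma}, $|\omega|\lesssim\sum_\ell\varepsilon_\ell^{-1}\Lambda_\ell^{-3}$, and so $|\mathcal C\omega|\lesssim1$ by \eqref{cauchy}. Take $P=P_0\E^{-\mathcal C\omega}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmain}(a)]
For $z\in U$ with $\pm\Im z>0$, set $\tilde\Phi:=\pm\Psi/w$. By \eqref{jumps}, $\tilde\Phi$ is the continuation of $\Phi$ through $(a,b)$ from the opposite half-plane. Hence $\Phi+\tilde\Phi$ is analytic across $(a,b)$ and equals $u$ there. By \eqref{sizes}, $|\tilde\Phi|\lesssim|B\beta|\,d^{-1/4}$. The function
\[
G_0:=(1-\chi_0)(\Phi+\chi\tilde\Phi)
\]
is smooth on $\overline\D$. On $\T\cup I$ it differs from $u$ only in $U_a\cup U_b$ and on $I\setminus E$. So \eqref{Bbv}, \eqref{void} and \eqref{sizes} give
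\[
\|G_0-u\|^2\lesssim\varepsilon_a^{1/2}+\varepsilon_b^{1/2}+\int_{I\setminus E}\frac{\E^{-ct(a-x)^{3/2}}}{(a-x)^{1/2}}\,\dd x\lesssim N_a^{-1}.
\]
Here we used that $N_a=t^{1/3}$ whenever $I\ne E$. Next, $\db G_0$ vanishes outside $\Gamma$, and by \eqref{onGamma},
\begin{equation}\label{dbarG}
|\db G_0/P|\lesssim\varepsilon_\ell^{-5/4}\Lambda_\ell^{-3},\qquad\ell\text{ the nearer endpoint}.
\end{equation}
Therefore $G:=G_0-P\,\mathcal C(\db G_0/P)$ belongs to $\Hardy$, and $|G-G_0|\lesssim|B|\sum_\ell\varepsilon_\ell^{-1/4}\Lambda_\ell^{-1}$ by \eqref{cauchy}. Since $|B|=1$ on $\T$ and $w|B|^2\lesssim1$ on $I$, we get $\|G-G_0\|^2\lesssim\sum_\ell\varepsilon_\ell^{1/2}$. Thus $\dist(u,\Hardy)^2\lesssim N_a^{-1}$.

In \eqref{uu}, move the integrals of $\Psi_+^2/w$ and $\Psi_-^2/w$ to the upper and lower boundary of $\mathcal L$. There $|\Psi^2/w|\lesssim|\beta|d^{-1/2}\lesssim\Lambda_\ell^{-3}d^{-1/2}$, so $[u,u]=\Xi+\oo(\sum_\ell\varepsilon_\ell^{1/2})$. By Lemma \ref{lemu}, Proposition \ref{propvar} applies with $\epsilon=0$. It yields
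\begin{equation}\label{concl}
\lambda^2f_n=\Xi+\oo(N_a^{-1}),\qquad\|F\|\lesssim1.
\end{equation}
As $\lambda^2>0$, the claim follows from \eqref{twoQ} and Lemma \ref{lemXi}.
\end{proof}

\subsection{Local correction at the moving endpoint}\label{secAiry}
\begin{proof}[Proof of Proposition \ref{propmain}(b)]
Now $\sigma=0$ and $\varepsilon_b^{1/2}\asymp t^{-1}$, so only the endpoint $a$ needs more care. Let $D$ be a small disc of fixed radius centered at $a$, and let $D'$ be the concentric disc of twice that radius. By \eqref{defg}, near $\overline{D'}$ we can write
\[
g-g(a)=\tfrac23Z^{3/2},\qquad Z=t^{2/3}Z_0(z),
\]
where $Z_0$ is conformal, depends only on $E$, and is positive for $z<a$. The map $\zeta$ is an analytic function of $Z_0^{1/2}$. By \eqref{defB}, so is $w^{1/2}\E^{\frac23Z^{3/2}}Z_0^{1/4}\Phi$, and this function is uniformly bounded. Splitting it into even and odd parts, we obtain
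\[
\Phi=w^{-1/2}\left(\varphi_0Z_0^{-1/4}+\varphi_1Z_0^{1/4}\right)\E^{-\frac23Z^{3/2}},\qquad|\arg Z|<\pi,
\]
with $\varphi_0,\varphi_1$ analytic and uniformly bounded near $\overline{D'}$. For $\pm\Im z>0$, the same expression with $\pm\arg Z\in(\pi,2\pi)$ equals $\tilde\Phi$.

With the Airy functions $\mathcal A_j$ of Appendix \ref{appS}, put
\begin{gather*}
\Phi_j:=w^{-1/2}\left(t^{1/6}\varphi_0\,\mathcal A_j(Z)-t^{-1/6}\varphi_1\,\mathcal A_j'(Z)\right),\qquad j=0,\pm1,\\
\hat\Phi:=\Phi_0,\qquad\hat\Psi:=\pm w\Phi_{\pm1}\quad\text{for }\pm\Im z>0.
\end{gather*}
By \eqref{airy1}, $\Phi_0=\Phi_1+\Phi_{-1}$, so $\hat\Psi_+-\hat\Psi_-=w\hat\Phi$ on $I\cap D'$. By \eqref{airy2},
\begin{equation}\label{match}
\hat\Psi=\Psi+\oo(t^{-1}|B|^{-1}),\qquad\hat\Phi=\Phi+\chi\tilde\Phi+\oo(t^{-1}|B|)\qquad\text{in }D'\setminus D.
\end{equation}
For the second estimate, apply \eqref{airy2} to $\Phi_1$ and $\Phi_{-1}$ where $\chi=1$. Where $\chi<1$, apply it to $\Phi_0$, and note that $\chi\tilde\Phi/B$ is exponentially small by \eqref{decay1}.

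Let $\hat u:=\hat\Phi$ on $I\cap D$ and $\hat u:=u$ elsewhere. We estimate the three quantities that Proposition \ref{propvar} requires.

\emph{The residual.} Let $v\in\Hardy$. By \eqref{Bbv}, the boundary values of $v/B$ on $\T$ and on both sides of $E$ have $L^2$ norm $\oo(\|v\|)$. Cauchy's formula then gives $|v/B|\lesssim\|v\|\,|\Im z|^{-1/2}$ on $\partial D$. The function $\hat\Psi-\Psi$ has jump $w(\hat u-u)$ on $I\cap D$. Hence Lemma \ref{lemu} and \eqref{match} give
\[
|[\hat u,v]-\lambda v(0)|=|[\hat u-u,v]|=\frac1{2\pi}\left|\oint_{\partial D}(\hat\Psi-\Psi)v\,\dd z\right|\lesssim t^{-1}\|v\|.
\]

\emph{The value.} On $\partial D$ we have $|\chi\Psi\tilde\Phi|\lesssim\chi|\beta|\le\E^{-ct|\Im z|}$, whose integral is $\oo(t^{-1})$. By \eqref{match},
\[
\int_{I\cap D}\hat u^2w\,\dd x=-\oint_{\partial D}\hat\Psi\hat\Phi\,\dd z=-\oint_{\partial D}\Psi\Phi\,\dd z+\oo(t^{-1})=\int_{E\cap D}2w\Phi_+\Phi_-\,\dd x+\oo(t^{-1}).
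\]
So, up to $\oo(t^{-1})$, the value $[\hat u,\hat u]$ is given by \eqref{uu} with $E\setminus D$ in place of $E$. Move these integrals to the paths that follow $\partial D$ up to $\partial\mathcal L$ and then $\partial\mathcal L$ to $b$. By Lemma \ref{lembeta} they are $\oo(t^{-1}+\varepsilon_b^{1/2})$. Thus $[\hat u,\hat u]=\Xi+\oo(t^{-1})$.

\emph{The distance.} Take a smooth $\psi_1$ of compact support in $D'$ that equals $1$ near $\overline D$. Then $\chi_2:=\psi_1+(z-\bar z)\db\psi_1$ has the same two properties, and $|\db\chi_2|\lesssim|\Im z|$. Put $\hat G_0:=(1-\chi_2)G_0+\chi_2\hat\Phi$. By \eqref{void} and \eqref{match}, $\|\hat G_0-\hat u\|\lesssim\varepsilon_b^{1/4}+t^{-1}$. Moreover,
\[
\db\hat G_0=(1-\chi_2)\,\db G_0+(\hat\Phi-G_0)\,\db\chi_2.
\]
In $D'\setminus D$, Lemma \ref{lemP} and \eqref{decay1} give $|P|\gtrsim|B|(1-\chi|\beta|)\gtrsim|B|\,|\Im z|$. So the second term is $\oo(t^{-1}|P|)$. The first term vanishes in $D$, and by \eqref{decay1} it is $\oo(\E^{-ct}|P|)$ at the other points nearer to $a$ than to $b$. With \eqref{dbarG}, we get
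\[
|\db\hat G_0/P|\lesssim\varepsilon_b^{-5/4}\Lambda_b^{-3}+t^{-1}.
\]
Subtracting $P\,\mathcal C(\db\hat G_0/P)$ from $\hat G_0$ as before, we find $\dist(\hat u,\Hardy)\lesssim\varepsilon_b^{1/4}+t^{-1}\lesssim t^{-1/2}$.

Since $\|F\|\lesssim1$ by \eqref{concl}, the estimate \eqref{var} now gives $\lambda^2f_n=\Xi+\oo(t^{-1})$. We conclude as in (a).
\end{proof}

\section{Proofs of the main results}\label{sec4}
Let $\mu_0\ge\mu_1\ge\dots>0$ be the eigenvalues of $\HH_{n+1}$. The matrix $\HH_n-\HH_{n+2}$ belongs to the weight $(x^{-1}-x)w_{n+1}$. As a quadratic form, it therefore lies between $(\eta_1-\eta_1^{-1})\HH_{n+1}$ and $(\eta_2-\eta_2^{-1})\HH_{n+1}$. The trace formula in \eqref{twoQ} gives
\begin{equation}\label{eigs}
|q_n|=Q_n\asymp\sum_{j\ge0}\frac{\mu_j}{1+\mu_j^2}\asymp\sum_{j\ge0}\min(\mu_j,\mu_j^{-1})\le\Tr\HH_{n+1}\lesssim\max_I\E^{-\phi}.
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}
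At $t=0$ we have $\E^{-\phi}=x^{n+1}$, so \eqref{eigs} gives the decay as $n\to+\infty$. For $n\to-\infty$, apply Proposition \ref{propmain}(a) with $\alpha=\eta_2$ and $\sigma=-n-1$.\qed

\subsection{Proof of Theorem \ref{thm3}}
\paragraph{Proof of (1)}
The function $(s-s^{-1})/\ln s$ increases for $s>1$. Hence, for $s\ge\eta_1$ and $\xi>\xi_0$,
\[
\phi(1/s)=t\ln s\left(\frac{s-s^{-1}}{\ln s}+\xi\right)\ge t(\xi-\xi_0)\ln\eta_1.
\]
The claim follows from \eqref{eigs}.

\paragraph{Proof of (2)}
In $T_I^{(m)}$ we have $\xi\to\xi_0$. Also $y_1+\xi_0>0$, because $\tanh(\ln\eta_1)<\ln\eta_1$. So $-\phi'=t(y+\xi)/x\asymp t$ on $I$. Since $\E^{-\phi(b)}=Y$, it follows that
\[
Y\E^{-Ct(b-x)}\lesssim w_{n+1}(x)\lesssim Y\E^{-ct(b-x)},\qquad x\in I.
\]
The quadratic form of $\HH_{n+1}$ on $\Hardy=\ell^2$ is $\frac1{2\pi}\int_I|v|^2w_{n+1}\,\dd x$. Fix $j$. On polynomials $v$ of degree at most $j$, this form is at least
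\[
cY\int_{b-1/t}^b|v|^2\,\dd x\asymp Y\sum_{l\le j}|v^{(l)}(b)|^2\,t^{-2l-1}\gtrsim Yt^{-2j-1}\|v\|_{\ell^2}^2.
\]
By the min--max principle, $\mu_j\gtrsim Yt^{-2j-1}$. On the other hand, the functions $\left(\frac{z-b}{1-bz}\right)^jz^l$, $l\ge0$, are an orthonormal basis of a subspace of $\ell^2$ of codimension $j$. By min--max again, the trace of the compression to this subspace is at least $\sum_{l\ge j}\mu_l$. That is,
\[
\sum_{l\ge j}\mu_l\le\frac1{2\pi}\int_I\left(\frac{b-x}{1-bx}\right)^{2j}\frac{w_{n+1}(x)}{1-x^2}\,\dd x\lesssim Yt^{-2j-1}.
\]
Thus $\mu_j\asymp\sum_{l\ge j}\mu_l\asymp Yt^{-2j-1}$. In $T_I^{(m)}$ this is $\gtrsim1$ for $j<m$ and $\lesssim1$ for $j=m$. So the terms $j\ge m$ in \eqref{eigs} contribute $\asymp Y/t^{2m+1}$, and the terms $j<m$, if there are any, contribute $\asymp t^{2m-1}/Y$.

\paragraph{Proof of (3) and (5)}
Item (3) is Proposition \ref{propmain}(b) with $\alpha=\alpha(\xi)$. Item (5) is Proposition \ref{propmain}(a) with $\alpha=\eta_2$ and $\sigma=t(\xc-\xi)$.

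\paragraph{Proof of (4)}
For $\xi\le\xc$, the proof of (5) applies. For $\xi>\xc$, Proposition \ref{propmain}(a) gives $Q_n=\mathcal Q(n,t;\alpha(\xi))+\oo(t^{-1/3})$, and it remains to replace $\alpha(\xi)$ by $\eta_2$. By Appendix \ref{appX}, $\eta_2-\alpha(\xi)=\oo(t^{-2/3})$. So the amplitude, $k$ and $\Delta$ change by $\oo(t^{-2/3})$.

To control $\Theta$, differentiate with $n$ and $t$ fixed. By \eqref{p2},
\[
\partial_A\frac pR=\frac1R\left(-\frac{ty}2+\partial_Ap_0+\frac p{2(y-A)}\right).
\]
At $\alpha=\alpha(\xi)$ we have $p=t(y-A)(y-y_*)$, so the bracket does not depend on $y$. It must then vanish, because $\int_b^1p\,\dd x/R=0$ for every $A$. By Lemma \ref{lemg}, $\partial_A\Theta=0$ at $\alpha(\xi)$. Since $\Theta/t$ is a smooth function of $(\xi,\alpha)$, the change in $\Theta$ is $\oo(t\cdot t^{-4/3})$. Finally, $\nd(K(k)x/\pi,k)$ is smooth in $(x,k)$ and $2\pi$-periodic in $x$. Hence $\mathcal Q$ changes by $\oo(t^{-1/3})$.\qed

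\appendix
\section{Classical formulas}\label{appS}
\paragraph{Elliptic integrals and functions}
For $R$ and $k$ as in \eqref{defk}, the reduction to Legendre's form \cite[254.00 and 256.00]{BF} gives
\begin{equation}\label{periods}
\int_{1/\eta_1}^{\eta_1}\frac{\dd s}{|R|}=\frac{2\sqrt{\alpha\eta_1}}{\alpha\eta_1-1}\,K,\qquad\int_{\eta_1}^{\alpha}\frac{\dd s}{|R|}=\frac{2\sqrt{\alpha\eta_1}}{\alpha\eta_1-1}\,K'.
\end{equation}
The function $\nd(\cdot,k)$ is even and equals $1$ at $0$. It has periods $2K$ and $4\ii K'$, simple zeros at $\pm\ii K'$ and simple poles at $K\pm\ii K'$ \cite[\S22.4]{dlmf}.

\paragraph{Kronecker's identity}
Let $0<\mathsf q<1$ and $\vartheta(x):=\prod_{j\ge0}(1-\mathsf q^jx)(1-\mathsf q^{j+1}/x)$, so that $\vartheta(\mathsf qx)=-\vartheta(x)/x$. For $\mathsf q<|x|<1$ and $s<0$,
\begin{equation}\label{kronecker}
\sum_{j\in\mathbb Z}\frac{x^j}{1-s\mathsf q^j}=\frac{\vartheta(xs)}{\vartheta(x)\vartheta(s)}\prod_{j\ge1}(1-\mathsf q^j)^2.
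\end{equation}
This is a special case of Ramanujan's ${}_1\psi_1$ sum \cite[(5.2.1)]{GaR}.

\paragraph{The Airy function}
For $j=0,\pm1$, let $\mathcal A_j(Z):=2\sqrt\pi\,\E^{-\pi\ii j/3}\Ai(\E^{-4\pi\ii j/3}Z)$. By \cite[(9.2.12), (9.7.5), (9.7.6)]{dlmf},
\begin{gather}
\mathcal A_0=\mathcal A_1+\mathcal A_{-1},\label{airy1}\\
\mathcal A_j(Z)=Z^{-1/4}\E^{-\frac23Z^{3/2}}\left(1+\oo(|Z|^{-3/2})\right),\qquad
\mathcal A_j'(Z)=-Z^{1/4}\E^{-\frac23Z^{3/2}}\left(1+\oo(|Z|^{-3/2})\right),\label{airy2}
\end{gather}
as $Z\to\infty$, uniformly in closed subsectors of $|\arg Z-4\pi j/3|<\pi$.

\section{Unique solvability of the equation $X(\alpha)=\xi$}\label{appX}
By \eqref{defX}, $y_*$ is the mean of $y$ for the probability measure on $(1,\eta_1)$ proportional to $\sqrt{\frac{A-y}{y_1-y}}\,\frac{\dd s}s$. Its derivative in $A$ is the covariance of $y$ and $\frac1{2(A-y)}$. Both are increasing functions of $y$, so this covariance is nonnegative. Hence $\dd X/\dd A\le-\frac12$. As $\alpha\downarrow\eta_1$, dominated convergence gives
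\[
y_*\to\frac1{\ln\eta_1}\int_1^{\eta_1}(s+s^{-1})\frac{\dd s}s=-\xi_0.
\]
Thus $X$ is a smooth decreasing bijection from $(\eta_1,\eta_2]$ onto $[\xc,\xi_0)$, and its inverse is Lipschitz.

\end{document}
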